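\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Gap}{\mathrm{Gap}_{\mathrm{SDP}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sdp}{sdp}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

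\title{The Optimal NP-Hardness Curve for Max-2Lin(2)\\ on Exact Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least eigenvalue of a regular graph gives an efficiently computable upper bound on its maximum cut. We call the graph \emph{exact} if some cut attains this bound. Satisfiable systems of linear equations are easy to solve, so exactness is the natural form of perfect completeness for Max-Cut and Max-2Lin(2).

We determine the whole approximation curve under this promise. For every rational $c\in(1/2,1)$ and every $\varepsilon>0$, it is NP-hard to distinguish exact graphs of value $c$ from graphs of value at most $\Gap(c)+\varepsilon$, where $\Gap$ is the curve of O'Donnell and Wu. This is optimal for every $c$, and it holds for simple regular graphs of constant degree. It improves Martinsson's NP-hardness curve, and it removes the completeness error from the curve that follows from OpenAI's recent Unique Games Theorem.

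The main step is a stronger form of that theorem, in which the intended labelling sees exactly the same small uniform noise at every vertex.
\end{abstract}

\section{Introduction}

An instance of Max-2Lin(2) is a list of equations $x_i+x_j\equiv b\pmod 2$. Its value $\opt$ is the largest fraction of the equations that one assignment satisfies. Max-Cut is the case where every right hand side is $1$, and Min-2Lin(2)-deletion is the problem of minimising the fraction of violated equations. The \emph{approximation curve} records, for each $c$, the value that an efficient algorithm can guarantee on instances of value $c$.

\subsection{History of the approximation curve}

Goemans and Williamson \cite{GW} used a semidefinite program (SDP) to obtain the approximation ratio $\alpha_{\mathrm{GW}}\approx0.87856$. Khot, Kindler, Mossel and O'Donnell \cite{KKMO} showed that this is optimal under the Unique Games Conjecture (UGC). O'Donnell and Wu \cite{OW} extended both results to all $c$. They found a convex curve $\Gap(c)$ which randomised SDP rounding achieves up to any $\varepsilon>0$, and which cannot be beaten under UGC. It equals $\arccos(1-2c)/\pi$ from the point $c\approx0.8446$ onwards, and at that point $\Gap(c)/c=\alpha_{\mathrm{GW}}$.

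For a long time the unconditional results came from gadget reductions \cite{Has,HHMOW,Wiman}. The strongest is Martinsson's curve $s(c)$ \cite{Mar}, for which it is NP-hard to distinguish value $c-\varepsilon$ from value $s(c)+\varepsilon$. It gives the factor $1.48969$ for Min-2Lin(2)-deletion.

In September 2026, a preprint by OpenAI \cite{UGT} proved UGC. Companion preprints gave direct proofs that $\alpha_{\mathrm{GW}}$ is optimal \cite{OAcut} and that the deletion problem has no constant factor approximation \cite{OAuncut}. Together, \cite{UGT} and \cite{OW} make it NP-hard to distinguish value $c-\varepsilon$ from value $\Gap(c)+\varepsilon$. The soundness here cannot be lowered unless $\mathrm{NP}\subseteq\mathrm{BPP}$. This paper concerns the completeness.

\subsection{Exact instances}

Let $G$ be a $d$-regular graph whose adjacency matrix has least eigenvalue $\lambda_{\min}$. Then \cite{MP,DP}
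\[
 \opt(G)\;\le\;\sdp(G)\;\le\;\eig(G):=\frac12-\frac{\lambda_{\min}}{2d},
\]
where $\sdp(G)$ is the value of the Goemans--Williamson relaxation. We call $G$ \emph{exact} if $\opt(G)=\eig(G)$. A cut attains $\eig(G)=c$ if and only if its $\pm1$ vector is an eigenvector for $\lambda_{\min}$. Equivalently, every vertex has exactly $cd$ neighbours on the other side.

Exactness is a strong promise. It says that the optimal cut solves a known system of linear equations with no error at all, so Gaussian elimination over the integers or a finite field can be used alongside the SDP. Removing the error can change an approximation threshold completely. For Max-3Lin(2), the threshold is $1/2$ on almost satisfiable instances \cite{Has} and $1$ on satisfiable ones. The hardness results above only guarantee a cut within $\varepsilon$ of the upper bound, so they leave open whether such a jump occurs for Max-2Lin(2).

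Two things were known. Karloff \cite{Kar} constructed exact graphs on which hyperplane rounding of an optimal SDP solution achieves only about $\alpha_{\mathrm{GW}}$. It is also NP-hard to decide whether $\opt=\sdp$. This is due to Delorme and Poljak \cite{DP} for weighted graphs, and to Bhardwaj \cite{Bha} for simple graphs.

\subsection{Our results and comparison to previous results}

We show that exactness does not help at any point of the curve.

\begin{theorem}\label{thm:main}
For every rational $c\in(1/2,1)$ and every sufficiently small $\varepsilon>0$ there is an integer $d$ for which the following holds. Given a simple $d$-regular graph $G$ with $\eig(G)\le c$, it is NP-hard to distinguish between these cases.
\begin{description}
\item[Completeness] There is a cut in which every vertex has exactly $cd$ neighbours on the other side. In particular $\opt(G)=\sdp(G)=\eig(G)=c$.
\item[Soundness] $\opt(G)\le\Gap(c)+\varepsilon$.
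\end{description}
\end{theorem}

The theorem applies to Max-2Lin(2), since it holds in the special case Max-Cut. Its soundness matches the algorithm of \cite{OW}, and its completeness matches the eigenvalue bound. The restriction to rational $c$ is necessary because $cd$ is an integer. The table compares the three curves at $c\approx0.9232$, the point singled out in \cite{Mar}.

\begin{center}
\begin{tabular}{lll}
 & Completeness & Soundness\\ \hline
Martinsson \cite{Mar} & $c-\varepsilon$ on average & $0.8856$\\
OpenAI \cite{UGT,OAcut}, with \cite{OW} & $c-\varepsilon$ on average & $0.8212$\\
Theorem \ref{thm:main} & $c=\eig(G)$ at every vertex & $0.8212$
\end{tabular}
\end{center}

Letting $c$ approach the Goemans--Williamson point, or $1$, gives the following.

\begin{corollary}
Even on exact graphs, it is NP-hard to find a cut within a factor $\alpha_{\mathrm{GW}}+\varepsilon$ of the optimum, and NP-hard to find a solution of Min-2Lin(2)-deletion within any constant factor of the optimum.
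\end{corollary}

\subsection{Outline of proof}

We need a unique game whose intended labelling has the same error distribution at every vertex. We do not know how to obtain this from the statement of the Unique Games Theorem. The reduction in \cite{UGT} does not give it either. That reduction starts from Max-3Lin(2), where hard instances must have violated equations, and it has no control over the vertices that contain them.

We therefore rebuild the reduction, starting from satisfiable Label Cover. We keep only the noiseless equations of H\aa stad's test \cite{Has}, all of which hold in the completeness case. H\aa stad's noise becomes a step of the random walk that defines the unique game. We restrict this noise so that its effect on the intended label has a distribution known to the reduction. A correction step then makes that distribution the same at every vertex.

The intended cut is now an eigenvector, but its eigenvalue need not be extremal. We repair this by applying to the walk a concave polynomial that has its maximum at the intended eigenvalue. The extra edges have arbitrarily small total weight.

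The other ingredients are taken from earlier work. The latent alphabet gadget, and the comparison of its noise with rank one noise, are due to OpenAI \cite{UGT}. The soundness analysis follows the framework of the 2-to-2 Games Theorem \cite{KS,KMS1,DKKMS,BKS,KMS2}, as \cite{UGT} does, and it hides a single coordinate as in \cite{OAcut}. The decoding of long codes is from \cite{Has,KKMO,OW}.

\subsection{Organisation of paper}

Section \ref{sec:pre} states the three results that we use without proof. Section \ref{sec:ug} states our main lemma, constructs the unique game and proves its completeness. Section \ref{sec:cut} deduces Theorem \ref{thm:main}. Appendix \ref{app:gadget} analyses the gadget, and Appendix \ref{app:sound} proves the soundness of the unique game.

\section{Preliminaries}\label{sec:pre}

Vector spaces are finite and over $\F_2$ unless we say otherwise. Finite sets carry the uniform measure, and $\ip fg=\E[fg]$. We identify a stochastic matrix with one step of its random walk.

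\subsection{Boolean functions}

For $f:\{\pm1\}^n\to\mathbb R$, the noise operator $T_\rho$ multiplies $\hat f(I)$ by $\rho^{|I|}$. The low degree influences are $\Inf_i^{\le D_0}(f)=\sum_{I\ni i,\,|I|\le D_0}\hat f(I)^2$. They are convex in $f$, and they sum to at most $D_0\|f\|^2$.

\begin{theorem}[O'Donnell and Wu \cite{OW}]\label{thm:OW}
For $c\in(1/2,1)$ and $\varepsilon>0$ there are $a_0,\rho_0\in(0,1]$ with $a_0(1+\rho_0)>2c$, an integer $D_0$ and $\tau>0$, with the following property. If $f:\{\pm1\}^n\to[-1,1]$ is odd and $\Inf_i^{\le D_0}(f)<\tau$ for all $i$, then
\[
 a_0\ip f{T_{\rho_0}f}-(1-a_0)\|f\|^2\le 2\Gap(c)-1+\varepsilon .
\]
\end{theorem}

This is the soundness of their long code test, which queries a $(-\rho_0)$-correlated pair with probability $a_0$ and an equal pair otherwise. We have taken the test at a completeness slightly above $c$, using the continuity of $\Gap$.

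\subsection{Label Cover}

A Label Cover instance is a bipartite graph with a map $\pi_e:\Sigma\to\Sigma'$ on each edge $e=(u,v)$. Labels $l_u\in\Sigma$ and $l_v\in\Sigma'$ satisfy $e$ if $\pi_e(l_u)=l_v$.

\begin{theorem}[\cite{AS,ALMSS,Raz}]\label{thm:LC}
For every $\sigma>0$ there are $\Sigma$, $\Sigma'$ and $\Delta$ such that, for instances of maximum degree at most $\Delta$, it is NP-hard to distinguish whether all edges can be satisfied or at most a fraction $\sigma$ of them can.
\end{theorem}

\subsection{Expansion in spaces of linear maps}

For subspaces $Y'\le Y$ and $K'\le K$, we view $\Hom(Y/Y',K')$ as the space of maps $Y\to K$ that vanish on $Y'$ and take values in $K'$. Its cosets are called \emph{$r$-restrictions} if $\dim Y'+\dim(K/K')\le r$. We use the theorem of Khot, Minzer and Safra \cite{KMS2} in the form proved by Ellis, Kindler and Lifshitz.

\begin{theorem}[\cite{EKL}]\label{thm:EKL}
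For every $\gamma>0$ there are $r\in\mathbb N$ and $\beta\in(0,1]$ such that the following holds for all $Y$ and $K$. If a nonempty set $\mathcal T\subseteq\Hom(Y,K)$ has density at most $\beta$ in every $r$-restriction, then $\Pr[M+B\in\mathcal T]\le\gamma$, where $M$ is uniform in $\mathcal T$ and $B$ is a uniform map of rank one.
\end{theorem}

\section{Unique games with uniform noise}\label{sec:ug}

\begin{definition}
Let $K$ be a nonzero vector space. A \emph{$K$-walk} is a finite set $X$ with a free action $x\mapsto x+\kappa$ of $K$, together with a symmetric stochastic matrix $W$ on $X$ that commutes with the action. A \emph{labelling} is a map $\ell:X\to K$ with $\ell(x+\kappa)=\ell(x)+\kappa$.
\end{definition}

A $K$-walk is a unique game whose vertices are the orbits of $K$. A labelling $\ell$ has value $|K|\ip{1_S}{W1_S}$, where $S=\ell^{-1}(0)$.

\begin{definition}
A random element of $K$ is \emph{$\lambda$-noise} if it is $0$ with probability $\lambda$ and uniform in $K$ otherwise. A stochastic matrix is \emph{$\lambda$-uniform for $\ell$} if, for \emph{every} $x$, a step from $x$ to $x'$ makes $\ell(x')+\ell(x)$ a $\lambda$-noise.
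\end{definition}

We use two simple facts. The product of a $\lambda$-uniform and a $\lambda'$-uniform matrix is $\lambda\lambda'$-uniform. Also, a random element with a $\mathrm{GL}(K)$-invariant distribution that is nonzero with probability $t\le1/2$ is $\lambda$-noise for some $\lambda\ge1-2t$.

The following is our main lemma. The case $L=1$ already contains the Unique Games Theorem.

\begin{lemma}\label{lem:main}
For all $p,\delta\in(0,1/2)$ and $L\ge1$ there are a space $K$, a rational $\lambda\in[1-p,1]$ and an integer $d_0$ for which the following holds. Given a $K$-walk $(X,W)$ with $d_0W$ integral, it is NP-hard to distinguish between these cases.
\begin{description}
\item[Completeness] $W$ is $\lambda$-uniform for some labelling.
\item[Soundness] Every $S\subseteq X$ with at most $L$ points in each orbit has $\ip{1_S}{W1_S}\le\delta/|K|$.
\end{description}
\end{lemma}

\subsection{The latent alphabet gadget}

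The gadget below is from \cite{UGT}, where its error is bounded on average over $v$. We need the exact distribution of the error at every $v$, so we give a full proof in Appendix \ref{app:gadget}.

\begin{lemma}\label{lem:gadget}
For every $p_0\in(0,1/2)$ there is $r_0$ such that, for arbitrarily large spaces $K$, there are a space $V\ge K$, a map $C:V\to K$, a rational distribution $\nu$ on $V$ and a rational $\lambda_0\ge1-p_0$ with these properties.
\begin{enumerate}
\item[(a)] $C(v+\kappa)=C(v)+\kappa$ for all $v\in V$ and $\kappa\in K$.
\item[(b)] For every $v\in V$, if $a\sim\nu$ then $C(v+a)+C(v)$ is $\lambda_0$-noise.
\item[(c)] Every linear map $\Theta$ on $V$ with $\rank(\Theta|_K)\ge r_0$ has $\Pr_{a\sim\nu}[\Theta a=0]\le3/4$.
\end{enumerate}
\end{lemma}

\subsection{Choice of parameters}\label{sec:par}

Given $p$, $\delta$ and $L$, we choose constants in this order.
\begin{enumerate}
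\item Put $\delta_0=\delta/(2L)$ and choose $m$ with $(3/4)^m\le\delta_0/2$. Take $r_0$ from Lemma \ref{lem:gadget} with $p_0=p/(2m)$.
\item Put $t=\delta_0/(9\cdot2^{r_0+1})$. Take $r$ and $\beta$ from Theorem \ref{thm:EKL} with $\gamma=t^2/2$.
\item Fix a gadget with $|K|\ge\max\{4/t^2,\,2^{r+1}L/(t\beta)\}$. Let $s$ be the number of subspaces of $K$. Put $\mu=L/|K|$ and $\xi=\min\{t\mu/s,\ t\beta/(8|K|^r)\}$.
\item Choose $D$ with $2^{-D}\le\xi^{10}/8$, and put $\omega=|V|^{-2D}$. Choose $k\ge|K|$ with
\begin{equation}\label{eq:k}
 \frac1{\sqrt{\omega k}}+\frac{3|K|^D}{\xi^2\omega k}\le\frac{\xi^4}2 .
\end{equation}
\item Choose a rational $\eta>0$ with $2ks\eta\le\min\{p/8,\ \delta/(8|K|)\}$. Put $\sigma=\eta\xi^{20}/16$.
\end{enumerate}
We reduce from Theorem \ref{thm:LC} with this $\sigma$. None of the constants above depends on $\Sigma$ or $\Sigma'$.

\subsection{The construction}

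A \emph{question} is a triple $q=(e,h,\tilde h)$, consisting of an edge $e=(u,v)$ and two \emph{tables} $h:\Sigma\to\F_2^D$ and $\tilde h:\Sigma'\to\F_2^D$. Its first, second and third \emph{views} are
\[
 (u,h),\qquad (v,\tilde h),\qquad (u,\,h+\tilde h\circ\pi_e).
\]
Correspondingly, let $\pr_1,\pr_2,\pr_3:\F_2^D\oplus\F_2^D\to\F_2^D$ send $(b,\tilde b)$ to $b$, $\tilde b$ and $b+\tilde b$.

Let $Y=\F_2\oplus(\F_2^D\oplus\F_2^D)^k$. We write $M\in\Hom(Y,V)$ in blocks as $(M_0,M_1,\dots,M_k)$, with $M_0\in V$. Let $X$ be the set of pairs $(\bq,M)$, where $\bq=(q_1,\dots,q_k)$ is a tuple of questions. The group $K$ acts by translating $M_0$.

Consider the equivalence relation on $X$ generated by two kinds of moves, for $1\le i\le k$.
\begin{enumerate}
\item[(E1)] If $M_i$ is nonzero and factors through $\pr_j$, replace $q_i$ by a question with the same $j$-th view.
\item[(E2)] For $b\in\F_2^D$, add $b$ to every entry of $\tilde h_i$ and add $M_i(0,b)$ to $M_0$.
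\end{enumerate}
The moves do not change $M_1,\dots,M_k$, and a nonzero $M_i$ factors through at most one $\pr_j$. So each edge $e_i$ keeps one endpoint fixed throughout a class, and the classes have bounded size. Let $\Pi$ be the matrix that averages over each class.

We define three more random steps from $(\bq,M)$. Each of the $2k$ tables has an associated map $M':\F_2^D\to V$, which is $M_i(\cdot,0)$ for $h_i$ and $M_i(0,\cdot)$ for $\tilde h_i$. All random choices are independent.
\begin{description}
\item[Matrix step $R$.] Sample $a\sim\nu$ and a uniform $\phi\in Y^*$. Add the map $y\mapsto\phi(y)a$ to $M$.
\item[Table step $P$.] For each entry of each table, with probability $\eta$ add to the entry a uniform element of $\{b\in\F_2^D:M'b\in K\}$.
\item[Correction step $P'$.] For each table and each subspace $J\le K$ other than $K\cap\im M'$, with probability $\eta$ add a uniform element of $J$ to $M_0$.
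\end{description}
The matrices $\Pi,R,P,P'$ are symmetric and stochastic, and they commute with the action of $K$. Hence
\[
 W=\Pi\,P'P\,R^m\,PP'\,\Pi
\]
defines a $K$-walk. It is computable in polynomial time, and its entries have a common denominator $d_0$ that does not depend on the instance. Note that $P$ and $P'$ commute. One changes only the tables, the other changes only $M_0$, and the distributions of their increments depend only on $M_1,\dots,M_k$.

\subsection{Completeness}

Suppose that the labels $l_u,l_v$ satisfy every edge. For $q_i=((u_i,v_i),h_i,\tilde h_i)$ define
\[
 y_i=\bigl(h_i(l_{u_i}),\tilde h_i(l_{v_i})\bigr),\qquad y=(1,y_1,\dots,y_k),\qquad \ell(\bq,M)=C(My).
\]
This is a labelling by Lemma \ref{lem:gadget}(a). We examine the factors of $W$ in turn.

Since every edge is satisfied, $\pr_j y_i$ is determined by the $j$-th view of $q_i$. So (E1) preserves $My$. In (E2) the changes to $y_i$ and $M_0$ cancel. Thus $\Pi$ is $1$-uniform for $\ell$.

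A matrix step adds $\phi(y)a$ to $My$, and $\phi(y)$ is a uniform bit because $y\neq0$. By Lemma \ref{lem:gadget}(b), $R$ is $\frac{1+\lambda_0}2$-uniform. So $R^m$ is $\lambda_1$-uniform with $\lambda_1\ge1-p/4$.

The vector $y$ reads one entry of each table. In a table step, each table therefore adds to $My$, with probability $\eta$, a uniform element of $K\cap\im M'$. The correction step supplies the same contribution for every other subspace of $K$. So $PP'$ adds to $My$ a sum of $2ks$ independent terms, one for each table and each subspace $J\le K$. Each term is uniform in its $J$ with probability $\eta$ and zero otherwise. By Lemma \ref{lem:gadget}(a), the label changes by exactly this sum. Its distribution is $\mathrm{GL}(K)$-invariant and does not depend on $(\bq,M)$, and it is nonzero with probability at most $2ks\eta\le p/8$. Thus $PP'=P'P$ is $\lambda_2$-uniform with $\lambda_2\ge1-p/4$.

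It follows that $W$ is $\lambda$-uniform for $\ell$, where $\lambda=\lambda_1\lambda_2^2\ge1-p$ is a rational constant. This proves the completeness in Lemma \ref{lem:main}. The soundness is proved in Appendix \ref{app:sound}.

\section{The reduction to Max-2Lin(2)}\label{sec:cut}

\subsection{A weighted graph with the right least eigenvalue}

Fix $c$ and $\varepsilon$, and take $a_0,\rho_0,D_0,\tau$ from Theorem \ref{thm:OW}, with $\tau\le1$. Choose a rational $\rho\in(0,\rho_0)$ with $a_0(1+\rho)>2c$. For an integer $n\ge2$ and $\lambda\in(0,1]$, put
\[
 b=\frac1{n\lambda^{2n-2}},\qquad \psi(u)=u-bu^n,\qquad
 a=\frac{2c}{1+b+\rho\,\psi(\lambda^2)},\qquad w=1-a(1+b).
\]
The polynomial $\psi$ is concave on $[0,1]$, and $\psi'(\lambda^2)=0$. So its maximum on $[0,1]$ is $\psi(\lambda^2)=\lambda^2(1-1/n)$. By the choice of $a$ and $w$,
\begin{equation}\label{eq:calib}
 a\rho\,\psi(\lambda^2)-w=2c-1 .
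\end{equation}
If $\lambda\to1$ and then $n\to\infty$, then $a(1+b)\to2c/(1+\rho)<a_0$. We can therefore fix $n$ and $p\in(0,1/2)$ such that $a(1+b)\le a_0$ for all $\lambda\in[1-p,1]$. For such $\lambda$,
\begin{equation}\label{eq:aw}
 0<a\le a_0\qquad\text{and}\qquad w\ge1-a_0\ge0 .
\end{equation}
Apply Lemma \ref{lem:main} with this $p$, with $\delta=\varepsilon\tau/5$ and with $L=\lceil6D_0/\tau\rceil$. This fixes $K$ and $\lambda$, and hence the rational numbers $a$, $b$ and $w$. Let $(X,W)$ be the given $K$-walk.

Fix a nonzero $\kappa_0\in K$ and let
\[
 Z=\{z\in\{\pm1\}^K:\ z(\kappa+\kappa_0)=-z(\kappa)\text{ for all }\kappa\}.
\]
This is a Boolean cube with one coordinate for each pair $\{\kappa,\kappa+\kappa_0\}$. We use it in place of the full cube because every $z\in Z$ has mean exactly zero.

The group $K$ acts on $X\times Z$ by $(x,z)\mapsto(x+\kappa,z(\cdot+\kappa))$, and on $Z$ this is a signed permutation of the coordinates. Let $\Gamma$ be the operator that averages over this action, and let $(OF)(x,z)=F(x,-z)$. Let $W$ act on $x$ and $T_\rho$ act on $z$. These four operators are symmetric and stochastic, and they commute. So
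\[
 A=\Gamma\bigl(a\,O\,T_\rho W^2+ab\,T_\rho W^{2n}+wI\bigr)
\]
is a symmetric stochastic matrix on $X\times Z$.

\begin{proposition}\label{prop:A}
The matrix $A$ has the following properties.
\begin{enumerate}
\item[(a)] Every eigenvalue of $A$ is at least $1-2c$.
\item[(b)] In the completeness case, $AH=(1-2c)H$ for some $H:X\times Z\to\{\pm1\}$.
\item[(c)] In the soundness case, $-\ip F{AF}\le2\Gap(c)-1+3\varepsilon/2$ for all $F:X\times Z\to[-1,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On functions that are even in $z$, the matrix $A$ is positive semidefinite. On odd functions,
\begin{equation}\label{eq:odd}
 -A=\Gamma\bigl(a\,T_\rho\,\psi(W^2)-wI\bigr).
\end{equation}
There the eigenvalues of $\Gamma$, $T_\rho$ and $W^2$ lie in $\{0,1\}$, $[0,\rho]$ and $[0,1]$ respectively. Diagonalising them simultaneously and using \eqref{eq:calib} shows that the eigenvalues of $-A$ are at most $2c-1$.

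(b) Let $H(x,z)=z(\ell(x))$. This function is odd in $z$, and it satisfies $\Gamma H=H$ and $T_\rho H=\rho H$. Since $W$ is $\lambda$-uniform for $\ell$,
\[
 (WH)(x,z)=\lambda z(\ell(x))+(1-\lambda)\E_\kappa z(\kappa)=\lambda H(x,z).
\]
Now \eqref{eq:odd} and \eqref{eq:calib} give $-AH=(2c-1)H$.

(c) Let $F_1=\Gamma(F-OF)/2$ and $F_2=WF_1$. Both functions are odd in $z$, invariant under $K$ and bounded by $1$. Write $F_{j,x}=F_j(x,\cdot)$. The even part of $F$ and the term $ab\,T_\rho W^{2n}$ contribute nonnegatively to $\ip F{AF}$. Using $\|F_2\|\le\|F_1\|$, \eqref{eq:aw} and $\rho\le\rho_0$, we get
\[
 -\ip F{AF}\le a\ip{F_2}{T_\rho F_2}-w\|F_1\|^2
 \le\E_x\bigl[a_0\ip{F_{2,x}}{T_{\rho_0}F_{2,x}}-(1-a_0)\|F_{2,x}\|^2\bigr].
\]
Write $\Inf_\kappa$ for the influence $\Inf^{\le D_0}$ of the coordinate $\{\kappa,\kappa+\kappa_0\}$. Suppose that (c) fails. The expression in brackets is at most $1$. By Theorem \ref{thm:OW}, at least a fraction $\varepsilon/2$ of all $x$ then have $\Inf_\kappa(F_{2,x})\ge\tau$ for some $\kappa$. Define
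\[
 S_1=\{x:\Inf_0(F_{1,x})\ge\tau/2\},\qquad S_2=\{x:\Inf_0(F_{2,x})\ge\tau\},\qquad S=S_1\cup S_2 .
\]
Invariance gives $\Inf_\kappa(F_{j,x})=\Inf_0(F_{j,x+\kappa})$. Hence $S_2$ has density at least $\varepsilon/(2|K|)$. Since $\sum_{\kappa\in K}\Inf_\kappa\le2D_0$, the set $S$ has at most $6D_0/\tau\le L$ points in each orbit.

For $x\in S_2$, convexity gives $\tau\le\sum_{x'}W(x,x')\Inf_0(F_{1,x'})\le(W1_{S_1})(x)+\tau/2$. Therefore $\ip{1_S}{W1_S}\ge\varepsilon\tau/(4|K|)>\delta/|K|$, which contradicts the soundness of the $K$-walk.
\end{proof}

\subsection{Removing weights and loops}

Sampling edges would destroy exactness, so we remove the weights by a regular blow-up.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is a constant $d_1$ such that $d_1A$ is integral. Let $\gamma=\min\{\varepsilon/2,\,2c-1\}$. Let $B$ be a vector space of large constant size, and put $d_2=\lfloor(|B|-1)/d_1\rfloor$. For $0\le j\le d_1$ fix a set $B_j\subseteq B\setminus\{0\}$ of size $jd_2$ such that
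\[
 \Bigl|\sum_{g\in B_j}\chi(g)\Bigr|\le\gamma|B_j|\quad\text{for every nontrivial character $\chi$ of $B$.}
\]
For large $B$, random sets have this property by Hoeffding's inequality and a union bound.

The vertices of $G$ are the pairs $(v,g)$ with $v\in X\times Z$ and $g\in B$. Join $(v,g)$ to $(v',g')$ if $g+g'\in B_{d_1A(v,v')}$. This graph is simple and regular of degree $d=d_1d_2$.

Let $A_G$ be the adjacency matrix divided by $d$. It preserves each space of functions of the form $F(v)\chi(g)$. For trivial $\chi$ it acts as $A$. For every other $\chi$ it acts as a symmetric matrix with absolute row sums at most $\gamma$, and so with norm at most $\gamma$.

Proposition \ref{prop:A}(a) now gives $\eig(G)\le c$. In the completeness case, the cut $(v,g)\mapsto H(v)$ is an eigenvector of $A_G$ with eigenvalue $1-2c$. This says that every vertex has exactly $cd$ neighbours on the other side. In the soundness case, let $F$ be a cut and let $\bar F$ be its average over $g$. By Proposition \ref{prop:A}(c), the value of the cut is
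\[
 \frac{1-\ip F{A_GF}}2\le\frac{1-\ip{\bar F}{A\bar F}+\gamma}2\le\Gap(c)+\varepsilon.\qedhere
\]
\end{proof}

\section{Conclusions}

The approximation curve of Max-2Lin(2) is $\Gap$ even on instances where an eigenvalue certifies the optimum exactly. In particular, unless $\mathrm P=\mathrm{NP}$, combining the SDP with Gaussian elimination cannot improve on it.

We leave two questions open. Our reduction has size $N^k$ on inputs of size $N$, and $k$ grows very quickly as $\varepsilon\to0$. So it does not rule out beating the curve in subexponential time. Also, $c$ is a constant throughout, and our argument does not determine how the threshold for Min-2Lin(2)-deletion grows with the size of the instance.

\appendix

\section{Analysis of the gadget}\label{app:gadget}

This appendix proves Lemma \ref{lem:gadget}. The quadratic block, the recursion, the notion of a generic subspace and the harmonic potential all come from \cite{UGT}. What we add is the observation that (b) holds at every point. Other notation in this appendix is local to it.

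\subsection{The recursive construction}

Let $F$ be a field whose order $q$ is a large power of two. Put $K=F^3$ and $\theta=1/(q^2+q+1)$. Define
\[
 Q(x)=(x_2x_3,\,x_1x_3,\,x_1x_2),\qquad B(x,a)=Q(x+a)+Q(x)+Q(a).
\]
Then $B$ is the cross product. So $a\cdot B(x,a)=0$, and $Q$ is additive on every one-dimensional $F$-subspace (\emph{line}) $A\le F^3$. Hence
\[
 U_A=\{(a,\,Q(a)+w):a\in A,\ w\in A^\perp\}
\]
is an $\F_2$-subspace of $F^3\oplus F^3$ of size $q^3=|K|$. The spaces $U_A$ of the three coordinate lines already span $F^3\oplus F^3$. Let $\mathcal J$ be the set of $\F_2$-isomorphisms $J:K\to U_A$, over all $1/\theta$ lines $A$.

Start with $V_0=K$, the identity map $C_0$ and the uniform distribution $\nu_0$. Given $(V_n,C_n,\nu_n)$, set
\[
 V_{n+1}=V_n^{\mathcal J}\Big/\Bigl\{(\kappa_J)\in K^{\mathcal J}:\sum_JJ\kappa_J=0\Bigr\}.
\]
The map $(\kappa_J)\mapsto\sum_JJ\kappa_J$ identifies the image of $K^{\mathcal J}$ in $V_{n+1}$ with $F^3\oplus F^3$. We embed $K$ in $V_{n+1}$ as $0\oplus F^3$. Define
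\[
 C_{n+1}\bigl((v_J)_J\bigr)=y+Q(x),\qquad\text{where }(x,y)=\sum_JJ\,C_n(v_J).
\]
Property (a) for $C_n$ shows that $C_{n+1}$ is well defined and satisfies (a). To sample $\nu_{n+1}$, choose a uniform $J$, put a sample of $\nu_n$ in copy $J$, and put zero in the other copies.

The gadget is $(V_n,C_n,\nu_n)$ for $n=\lceil\ln(2/p_0)/\theta\rceil$.

\subsection{The error at a fixed point}

We claim that for every $v\in V_n$, the error $C_n(v+a)+C_n(v)$ is nonzero with probability $(1-q^{-3})(1-\theta)^n$, and is then uniform in $K\setminus\{0\}$. For our choice of $n$ this probability is at most $p_0/2$, so the claim gives (b).

The claim is clear for $n=0$. At level $n+1$, the error $\kappa$ of the chosen copy is independent of $J$ by induction. If $\kappa=0$, the output does not change. Given $A$ and $\kappa\ne0$, the vector $J\kappa=(a,Q(a)+w)$ is uniform in $U_A\setminus\{0\}$, and the output changes by $w+B(x,a)$.

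For every $x$, this expression is a linear map from $U_A$ onto $A^\perp$ with a kernel of size $q$. So the new error is zero with probability $(q-1)/(q^3-1)=\theta$, and is otherwise uniform in $A^\perp\setminus\{0\}$. Every nonzero vector lies in the same number of planes $A^\perp$, so averaging over $A$ proves the claim.

\subsection{Generic subspaces}

Call an $r$-dimensional $\F_2$-subspace $Z\le F^3$ \emph{generic} if its nonzero elements lie on distinct lines and if, for every $\F_2$-linear $g:Z\to F^3$, at most $3r$ nonzero $z\in Z$ satisfy
\begin{equation}\label{eq:align}
 g(z)\cdot z=\sqrt{z_1z_2z_3}.
\end{equation}

\begin{proposition}\label{prop:generic}
For fixed $r$, a uniform $r$-dimensional subspace is generic with probability $1-o(1)$ as $q\to\infty$.
\end{proposition}

\begin{proof}
Take independent uniform $t_{ji}\in F$ for $j\le r$ and $i\le3$. For $e\in\F_2^r$ define $z(e)\in F^3$ by $z(e)_i=\sum_je_jt_{ji}^2$. The vectors $z(e)$ with $e\ne0$ are uniform and pairwise independent. So with probability $1-o(1)$ they are nonzero and lie on distinct lines. Given that they are nonzero, the image of $z$ is a uniform $r$-dimensional subspace.

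Fix a set $E$ of $3r+1$ nonzero vectors $e$. The equations \eqref{eq:align} for $e\in E$ form a linear system $\Lambda\mathbf g=\mathbf b$ in the $3r$ coordinates of the values of $g$ on the basis, where
\[
 \Lambda_{e,(j,i)}=\sum_ke_je_k\,t_{ki}^2,\qquad \mathbf b_e=\sum_{j,k,l}e_je_ke_l\,t_{j1}t_{k2}t_{l3}.
\]
Regard the $t_{ji}$ as indeterminates, and suppose that the system has a solution over $\F_2(t)$. The squarefree monomials form a basis of this field over the subfield $F_0$ generated by the $t_{ji}^2$, and $\Lambda$ has entries in $F_0$. Comparing coefficients shows that each function $e\mapsto e_je_ke_l$ on $E$ lies in the $F_0$-span of the columns of $\Lambda$.

That column span is contained in the span of the functions $e_je_k=e_je_ke_k$. So it equals both the span of the quadratic monomials and the span of the cubic ones. It is therefore closed under multiplication by each $e_j$, and it contains every nonconstant monomial. These monomials span all functions on $E$, because $0\notin E$. Thus $\Lambda$ has rank $3r+1$, which is impossible with $3r$ columns.

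Hence there is a row vector $\mathbf u$ of polynomials with $\mathbf u\Lambda=0$ and $\mathbf u\mathbf b\ne0$. By the Schwartz--Zippel lemma, the system has no solution at a random $t$ with probability $1-o(1)$. A union bound over $E$ finishes the proof.
\end{proof}

\subsection{Linear maps detect the noise}

Let $H_r=\sum_{j=1}^r1/j$ and choose $r_0$ with $H_{r_0}>6\ln(2/p_0)$. Let $\Theta$ be as in (c). Among the functionals that factor through $\Theta$, choose an $r_0$-dimensional space $\Phi$ on which restriction to $K$ is injective. We follow $\Phi$ down the levels, along the random copies chosen by $\nu_n$, and we keep restriction to $K$ injective.

At a positive level, each $\varphi\in\Phi$ restricts to $F^3\oplus F^3$ as $(x,y)\mapsto\Tr(g\cdot x+z\cdot y)$, where $\Tr:F\to\F_2$ is the trace. The map $\varphi\mapsto z$ is injective. Call its image $Z$, so that $g=g(z)$ is a linear function on $Z$.

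A nonzero $\varphi$ vanishes on $U_A$ if and only if $z\in A$ and $\Tr(u\,g(z)\cdot z+u^2z_1z_2z_3)=0$ for all $u\in F$. Since squaring preserves the trace, this is equivalent to $A=Fz$ together with \eqref{eq:align}.

First reveal $A$, and replace $\Phi$ by a complement of the subspace that vanishes on $U_A$. Then reveal $J$, and pull this complement back to copy $J$. Restriction to $K$ is again injective. Since $J$ is a uniform isomorphism, the new space $Z$ is uniform among the subspaces of its dimension.

Consider the potential $H_r$, where $r=\dim\Phi$. If $Z$ is generic, at most $3r$ lines lower the dimension, each by one. The expected loss of potential is then at most $3r\theta/r=3\theta$. For arbitrary $Z$ it is at most $2^{r_0}\theta H_{r_0}$. By Proposition \ref{prop:generic}, $Z$ is generic with probability $1-o(1)$ at every level after the first. So the total expected loss is at most
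\[
 2^{r_0}\theta H_{r_0}+n\theta\,(3+o(1))=3\ln(2/p_0)+o(1),
\]
which is less than $H_{r_0}/2$ for all large $q$.

By Markov's inequality, $\Phi$ is still nonzero at level $0$ with probability at least $1/2$. In that case it fails to annihilate the uniform sample of $\nu_0$ with probability at least $1/2$. Hence $\Pr[\Theta a\ne0]\ge1/4$, which proves (c). \qed

\section{Soundness of the unique game}\label{app:sound}

We use the notation of Section \ref{sec:ug}. Suppose that $S$ has at most $L$ points in each orbit and that $\ip{1_S}{W1_S}>\delta/|K|$. We show that the Label Cover instance has value greater than $\sigma$.

Put $f=\Pi1_S$ and $g=Pf$. Both functions take values in $[0,1]$ and sum to at most $L$ on every orbit, so $\E g\le\mu$. The function $f$ is invariant under (E1) and (E2). The correction step moves a point with probability at most $2ks\eta$, so $\|P'f-f\|_\infty\le\delta/(8|K|)$. Hence
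\begin{equation}\label{eq:stable}
 \ip g{R^mg}\ge\ip{1_S}{W1_S}-\frac{\delta}{4|K|}\ge\delta_0\mu .
\end{equation}

\subsection{Large Fourier coefficients on many fibres}

For $K'\le K$, a \emph{$K'$-fibre} is a set $\{\bq\}\times(M+\Hom(Y,K'))$. For $\Theta\in\Hom(K',Y)$ define
\[
 \hat g_{\bq,M}(\Theta)=\E_{N\in\Hom(Y,K')}\,g(\bq,M+N)\,(-1)^{\tr(\Theta N)},
\]
and define $\hat f_{\bq,M}$ in the same way. The absolute value of the coefficient depends only on $\Theta$ and the fibre. We write $\Theta=(\Theta_0,\dots,\Theta_k)$ in blocks, with $\Theta_0\in(K')^*$, and we call $\Theta$ \emph{odd} if $\Theta_0\ne0$.

\begin{proposition}\label{prop:heavy}
There is a nonzero $K'\le K$ such that, for at least a fraction $\xi$ of all $(\bq,M)$, some odd $\Theta\in\Hom(K',Y)$ has $|\hat g_{\bq,M}(\Theta)|\ge4\xi$.
\end{proposition}

\begin{proof}
Let $R_K$ be the matrix step with $a$ uniform in $K$ instead of $a\sim\nu$. On the character of $\Hom(Y,V)$ indexed by $\Theta\in\Hom(V,Y)$, the eigenvalue of $R$ is $\Pr_{a\sim\nu}[\Theta a=0]$, and that of $R_K$ is $2^{-\rank(\Theta|_K)}$. Lemma \ref{lem:gadget}(c) gives $R^m\preceq\frac{\delta_0}2I+2^{r_0}R_K$. With \eqref{eq:stable} and $\|g\|^2\le\mu$, this yields
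\[
 \ip g{R_Kg}\ge\delta_0\mu/2^{r_0+1}=9t\mu .
\]

Call a $K'$-fibre \emph{heavy} if it contains an $r$-restriction $\{\bq\}\times(M+\Hom(Y/Y',K'))$ on which the mean of $g$ exceeds $t\beta$. Let $\mathcal B$ be the union of the heavy fibres over all $K'$, and let $\mathcal T=\{g\ge t\}\setminus\mathcal B$. Then $\mathcal T$ has density at most $\beta$ in every $r$-restriction, and density at most $\mu/t$ in $X$.

The step $R_K$ stays inside a $K$-fibre. Its increment is zero with probability at most $1/|K|+1/|Y|\le t^2/2$, and is otherwise a uniform map of rank one. Applying Theorem \ref{thm:EKL} in each $K$-fibre gives $\ip{1_{\mathcal T}}{R_K1_{\mathcal T}}\le t^2\cdot\mu/t=t\mu$.

Pointwise, $g\le1_{\mathcal T}+g1_{g<t}+1_{\mathcal B}$, and $\|g1_{g<t}\|^2\le t\mu$. The matrix $R_K$ has nonnegative entries and satisfies $0\preceq R_K\preceq I$. The triangle inequality for the seminorm $\ip\cdot{R_K\,\cdot}^{1/2}$ therefore gives
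\[
 3\sqrt{t\mu}\le\sqrt{t\mu}+\sqrt{t\mu}+\sqrt{\Pr[\mathcal B]}.
\]
So $\Pr[\mathcal B]\ge t\mu$. For some $K'$, a fraction at least $t\mu/s\ge\xi$ of the $K'$-fibres is heavy. This $K'$ is nonzero because $|K'|\ge2^{-r}|K|>1$.

In a heavy fibre, choose $(\bq,M)$ in the restriction that makes it heavy. The mean of $g$ on that restriction is $\sum_{\Theta\in\Hom(K',Y')}\hat g_{\bq,M}(\Theta)$. The terms with $\Theta_0=0$ add up to the average of this mean over the $K'$-translates of the restriction. That average is at most $L/|K'|\le t\beta/2$. There are at most $|K|^r$ other terms, so one of them is at least $t\beta/(2|K|^r)\ge4\xi$.
\end{proof}

\subsection{Hiding one coordinate}

Consider the following game for three players, who may share randomness. The referee samples a uniform question and makes three copies of it. Independently in each copy, every entry of both tables is resampled with probability $\eta$. Player $j$ receives the $j$-th view of the $j$-th copy, and either aborts or answers with some $o_j\in\F_2^D$. The players win if nobody aborts and $o_1+o_2+o_3=0$.

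Call a strategy \emph{folded} if, for each value of the shared randomness, adding a constant $b$ to the table of player 2 translates the distribution of that player's answer by $b$.

\begin{proposition}\label{prop:win}
Some folded strategy wins with probability at least $\xi^{10}/2$.
\end{proposition}

\begin{proof}
Fix $K'$ from Proposition \ref{prop:heavy}. Sample a uniform $(\bq,M)$ and take three independent table steps from it, to $(\bq^j,M)$ for $j=1,2,3$. Call the outcome \emph{good} if a single odd $\Theta$ has $|\hat f_{\bq^j,M}(\Theta)|\ge3\xi$ for all three $j$.

The distribution of a table step depends only on $M$ modulo $K$, so it is constant on each fibre. Thus $\hat g_{\bq,M}(\Theta)=\E_{\bq^j}\hat f_{\bq^j,M}(\Theta)$. If the left side has absolute value at least $4\xi$, then $|\hat f_{\bq^j,M}(\Theta)|\ge3\xi$ with probability at least $\xi$. So the outcome is good with probability at least $\xi^4$.

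\medskip\noindent\emph{Most coordinates can be projected.}
For each good outcome fix such a $\Theta$, and put $\varphi_j(N)=f(\bq^j,M+N)(-1)^{\tr(\Theta N)}$. Call $i\in\{1,\dots,k\}$ \emph{bad} if, for some $j$, conditioning on the event that $N_i$ factors through $\pr_j$ changes $\E\varphi_j$ by more than $\xi$. This event has probability at least $|K|^{-D}$, so in that case $\Var\E[\varphi_j\mid N_i]\ge\xi^2|K|^{-D}$. The blocks $N_i$ are independent, so $\sum_i\Var\E[\varphi_j\mid N_i]\le\Var\varphi_j\le1$. Hence at most $3|K|^D/\xi^2$ coordinates are bad.

\medskip\noindent\emph{Planting a zero block.}
Now change the experiment. First choose a uniform $i$, and then sample as before conditioned on $M_i=0$, an event of probability $\omega$. In the original experiment, the number $k_0$ of zero blocks among $M_1,\dots,M_k$ is binomial, so $\E|k_0-\omega k|\le\sqrt{\omega k}$. In the new experiment, the outcome is therefore good and $i$ is not bad with probability at least
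\[
 \frac{\E[1_{\mathrm{good}}\,k_0]-3|K|^D/\xi^2}{\omega k}
 \ge\xi^4-\frac1{\sqrt{\omega k}}-\frac{3|K|^D}{\xi^2\omega k}\ge\frac{\xi^4}2 .
\]
Here the expectation refers to the original experiment, and the last step is \eqref{eq:k}.

Since $M_i=0$, a table step simply resamples each entry at coordinate $i$ with probability $\eta$. So $q_i^1,q_i^2,q_i^3$ are distributed as the referee's three copies. They are independent of $i$, of $M$ and of the questions at the other coordinates. The players sample all these other data as shared randomness.

\medskip\noindent\emph{The strategy.}
Let $\bar Y$ be $Y$ with block $i$ replaced by $\F_2^D$. Extend $\pr_j$ to a map $Y\to\bar Y$ by the identity on the other blocks. For $N\in\Hom(\bar Y,K')$ define
\[
 f_j(N)=\begin{cases}f(\bq^j,\,M+N\pr_j)&\text{if }N_i\ne0,\\ 0&\text{if }N_i=0.\end{cases}
\]
Block $i$ of $M+N\pr_j$ is $N_i\pr_j$. By (E1), $f_j$ depends on $q_i^j$ only through its $j$-th view, so player $j$ knows $f_j$.

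Player $j$ samples $\Psi\in\Hom(K',\bar Y)$ with probability $\hat f_j(\Psi)^2$. The player aborts with the remaining probability, and also if $\Psi_0=0$. Otherwise the answer is $\Psi_i\kappa$, where $\kappa$ is the first element of $K'$, in a fixed order, with $\Psi_0\kappa=1$.

By (E2), adding $b$ to the table of player 2 changes $f_2$ by the substitution $N_0\mapsto N_0+N_ib$. This moves the Fourier coefficient at $\Psi$ to the index in which $\Psi_i$ is replaced by $\kappa\mapsto\Psi_i\kappa+(\Psi_0\kappa)b$. The answer is translated by $b$, so the strategy is folded.

Suppose that the outcome is good and that $i$ is not bad. The coefficient $\hat f_j(\pr_j\Theta)$ is the conditional mean of $\varphi_j$ considered above, up to an error of at most $\Pr[N_i=0]\le2^{-D}\le\xi$. Hence $|\hat f_j(\pr_j\Theta)|\ge3\xi-\xi-\xi=\xi$. With probability at least $\xi^6$, every player $j$ samples $\pr_j\Theta$. They then use the same $\kappa$, and their answers sum to $(\pr_1+\pr_2+\pr_3)\Theta_i\kappa=0$.
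\end{proof}

\subsection{Decoding a labelling}

The last step is H\aa stad's analysis \cite{Has}, applied to each character of $\F_2^D$.

\begin{proposition}\label{prop:lose}
If the Label Cover instance has value at most $\sigma$, then every folded strategy wins with probability at most $2^{-D}+\sqrt{\sigma/(4\eta)}$.
\end{proposition}

\begin{proof}
Fix the shared randomness. For $\zeta\in\F_2^D$, let $A_u$, $B_v$ and $A'_u$ be the expectations of $(-1)^{\zeta\cdot o_j}$ for $j=1,2,3$, as functions of the table received. An abort counts as $0$. The winning probability is the average over $\zeta$ of $\E[A_uB_vA'_u]$, and $\zeta=0$ contributes at most $2^{-D}$.

Fix $\zeta\ne0$. Folding gives $\hat B_v(0)=0$. For $\alpha:\Sigma\to\F_2^D$, let $|\alpha|$ be the size of its support, and put $\alpha^e(l')=\sum_{l:\pi_e(l)=l'}\alpha(l)$. Given the edge $e=(u,v)$, Fourier expansion shows that the expected product is
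\[
 E_e=\sum_{\alpha:\,\alpha^e\ne0}\hat A_u(\alpha)\hat A'_u(\alpha)\hat B_v(\alpha^e)(1-\eta)^{2|\alpha|+2|\alpha^e|}.
\]
By Cauchy--Schwarz, Parseval and $(1-\eta)^{4|\alpha|}\le1/(4\eta|\alpha|)$,
\[
 E_e^2\le\frac1{4\eta}\sum_{\alpha:\,\alpha^e\ne0}\frac{\hat A_u(\alpha)^2\hat B_v(\alpha^e)^2}{|\alpha|}.
\]

Label $u$ by sampling $\alpha$ with probability $\hat A_u(\alpha)^2$ and taking a uniform element of its support. Label $v$ in the same way using $\hat B_v$. Use arbitrary labels when this rule gives none. If $u$ samples $\alpha$ and $v$ samples $\alpha^e\ne0$, then the label of $v$ has a preimage in the support of $\alpha$. So the last sum is at most the probability that $e$ is satisfied. It follows that $\E_eE_e^2\le\sigma/(4\eta)$, and hence $\E_eE_e\le\sqrt{\sigma/(4\eta)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Completeness was proved in Section \ref{sec:ug}. By the choices in Section \ref{sec:par}, the bound in Proposition \ref{prop:lose} is at most $\xi^{10}/4$. A set $S$ that violates the soundness condition gives a folded strategy with winning probability at least $\xi^{10}/2$, by Proposition \ref{prop:win}. So no such set exists when the Label Cover instance has value at most $\sigma$.
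\end{proof}

\end{document}
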